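\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\bf Tight approximation bounds in the House Allocation\\ and Student-Project Allocation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the House Allocation (HA) problem, each applicant ranks some of the available houses. The Pareto optimal matchings are the outcomes of letting the applicants choose one after another, and the order of choosing can change the number of applicants housed by a factor of 2. Finding the worst order, or equivalently a minimum Pareto optimal matching, has been known since 2004 to be NP-hard and approximable within 2.

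We show that the approximation threshold of this problem is $e/(e-1)\approx 1.582$. We give an algorithm with this guarantee, and prove that any smaller constant is NP-hard to achieve under the Unique Games Conjecture, a proof of which was recently announced. The lower bound holds even if all applicants follow one master list. It comes from a bound on the size of \emph{socially stable} matchings, in which only designated pairs may block. The same bound shows that the known factor $3/2$ is optimal for maximum stable matching in Student-Project Allocation with preferences over projects, even with two lecturers.
\end{abstract}

\section{Introduction}
Many allocation schemes distribute indivisible objects among agents who have preferences over them. The basic model is the \emph{House Allocation problem (HA)}, in which each \emph{applicant} ranks a subset of the \emph{houses} in strict order and can receive at most one of them. A matching is \emph{Pareto optimal} if no other matching makes one applicant better off and none worse off. These matchings are exactly the outcomes of \emph{serial dictatorship}, where the applicants arrive in some order and each takes the best house still available \cite{AS98,ACMM04}.

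Pareto optimal matchings can have different sizes. A scheme that serves applicants as they arrive does not control the order, so all it can guarantee is the smallest of these sizes. We write MIN POM for the problem of finding a minimum Pareto optimal matching. Abraham, Cechl\'arov\'a, Manlove and Mehlhorn \cite{ACMM04} proved that MIN POM is NP-hard. It is approximable within 2 because every Pareto optimal matching is maximal.

A special case arises when all preference lists are restrictions of a single \emph{master list}, as happens when buyers take the cheapest acceptable item at posted prices. MIN POM is then the task of the minimising player in the max-min greedy matching game of Eden, Feige and Feldman \cite{EFF22}. Chan, Tang and Xue \cite{CTX24} showed that this task is hard to approximate below $6/5$, assuming the Small Set Expansion Hypothesis. To our knowledge, $6/5$ and 2 were the best bounds known, with or without a master list.

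There is a similar gap for the \emph{Student-Project Allocation problem with preferences over Projects (SPA-P)}. Manlove and O'Malley \cite{MO08} introduced this model and gave a 2-approximation algorithm for MAX SPA-P, the problem of finding a maximum stable matching. Iwama, Miyazaki and Yanagisawa \cite{IMY12} improved the factor to $3/2$. They also proved a lower bound of $21/19$ by a reduction from Vertex Cover, which gives $5/4$ under the Unique Games Conjecture (UGC). Manlove, Milne and Olaosebikan \cite{MMO22} showed that the problem is solvable in polynomial time with one lecturer, and hard to approximate within some constant with two.

We close both gaps using the notion of \emph{social stability} of Askalidis, Immorlica, Kwanashie, Manlove and Pountourakis \cite{AIKMP13}. In their model every acceptable pair may be used in a matching, but only \emph{acquainted} pairs may block it. Their tight lower bound, which adapts a reduction of Hoefer and Wagner \cite{HW13}, gives the two kinds of pair separate jobs. Unacquainted pairs lie inside gadgets and carry the matching. Acquainted pairs join different gadgets and enforce the constraints. A fixed ordering of the gadgets ensures that nothing is gained by matching across them.

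We keep this design, but it meets two obstacles. Firstly, HA and SPA-P have no unacquainted pairs. We therefore build gadgets whose internal pairs never block the intended solution. Secondly, the ordering argument of \cite{AIKMP13} needs preferences on both sides, and it needs agents to rank a member of their own gadget first. In HA the houses have no preferences, and matching across gadgets cannot be ruled out. Our main technical step is to repeat the constraints at many scales, and to argue at a scale that the matching hardly uses.

Several other ingredients are borrowed. The gadgets are long codes, decoded with Friedgut's theorem as in Dinur and Safra \cite{DS05} and Khot and Regev \cite{KR08}. The device of equipping a vertex with a sample of its neighbours also appears in \cite{KR08}. Matchings inside long codes were used by Dudycz, Lewandowski and Marcinkowski \cite{DLM19} for minimum maximal matching in general graphs. The bipartite version of their result \cite{DMM21} assumes strengthened forms of the UGC, which we do not need. Our algorithm, like that of \cite{AIKMP13}, promotes rejected agents, an idea of Kir\'aly \cite{Kir11}. The use of a linear program to guide the promotions, and the style of the charging argument, come from the work of Lam and Plaxton \cite{LP19} on maximum stable matchings with one-sided ties.

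Section \ref{pre} contains definitions and tools. In Section \ref{red} we reduce Unique Games to HA and bound the size of socially stable matchings in the resulting instance. In Section \ref{pom} we give an $e/(e-1)$-approximation algorithm for MIN POM, and show that this factor is optimal even with a master list. In Section \ref{spa} we show that $3/2$ is optimal for MAX SPA-P, even with two lecturers. Section \ref{open} lists some open problems. We keep the UGC as an explicit hypothesis in both lower bounds. A proof of it appeared in a recent preprint \cite{OAI26}, and with that result they hold unless P=NP.

\section{Preliminary definitions and results}
\label{pre}
In an instance of HA, a pair $(a,h)$ is \emph{acceptable} if house $h$ is on the list of applicant $a$. A \emph{matching} $M$ is a set of disjoint acceptable pairs, and $M(a)$ is the house of $a$, if he has one. An acceptable pair $(a,h)$ \emph{blocks} $M$ if $h$ is unmatched, and $a$ is unmatched or prefers $h$ to $M(a)$. A matching with no blocking pair is \emph{non-wasteful}. A \emph{coalition} is a cyclic sequence of matched applicants, each of whom prefers the house of the next to his own. A matching is Pareto optimal if and only if it is non-wasteful and has no coalition \cite{ACMM04}.

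For example, suppose that $a_1$ ranks $h_1$ above $h_2$, and that $a_2$ lists only $h_1$. Then $\{(a_1,h_1)\}$ and $\{(a_1,h_2),(a_2,h_1)\}$ are both Pareto optimal. So an arbitrary Pareto optimal matching can be twice as large as a minimum one.

\begin{proposition}
\label{trade}
A non-wasteful matching can be turned in polynomial time into a Pareto optimal matching of the same size.
\end{proposition}
\begin{proof}
While there is a coalition, give each of its members the house of the next. The sets of matched houses and applicants do not change and nobody is worse off, so no blocking pair appears. The sum of the ranks decreases each time.
\end{proof}

To \emph{complete} a matching is to let its unmatched applicants, one at a time, take their best unmatched acceptable house, if there is one. None of these applicants belongs to a blocking pair afterwards.

We write $[k]=\{1,\dots,k\}$. An instance $\Gamma$ of \emph{Unique Games} consists of a biregular bipartite multigraph with sides $U$ and $V$, and a permutation $\pi_{uv}$ of $[R]$ for each edge $uv$. A labelling $\lambda:U\cup V\to[R]$ \emph{satisfies} the edge if $\pi_{uv}(\lambda(u))=\lambda(v)$. The largest fraction of edges satisfied by a labelling is denoted by $\mathrm{val}(\Gamma)$. The UGC \cite{Kho02} states that for every $\delta\in(0,1/2)$ there is an $R$ for which it is NP-hard to distinguish $\mathrm{val}(\Gamma)\ge1-\delta$ from $\mathrm{val}(\Gamma)\le\delta$. Biregularity is a standard normalisation; see \cite{KR08} and \cite[Conjecture 4.10]{BGH26}.

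A \emph{step} from $v\in V$ consists of an edge from $v$ to some $u\in U$, followed by an edge (possibly the same one) from $u$ back to $V$. A \emph{walk of length} $k\ge1$ is a sequence of $k$ consecutive steps. Composing the permutations and their inverses along a walk $\omega$ from $v$ to $v'$ gives a permutation $\pi_\omega$, such that $\pi_\omega(\lambda(v))=\lambda(v')$ whenever $\lambda$ satisfies every edge of $\omega$.

A \emph{random walk} of length $k$ is chosen uniformly from all walks of that length. By biregularity, its starting vertex and each of its edges are uniformly distributed. Its reverse is also a random walk. Let $Q$ be the transition matrix of one step. It is symmetric, and $(Q^k\one_S)(v)$ is the fraction of the walks of length $k$ from $v$ that end in $S$.

\begin{lemma}
\label{lists}
Suppose that $\mathrm{val}(\Gamma)\le\delta$, and that each $v\in V$ has a set $C(v)\subseteq[R]$ of size at most $L$. Let $\omega$ be a random walk of length $k\ge1$, from $v$ to $v'$. Then $\pi_\omega(C(v))$ meets $C(v')$ with probability at most $L^2\delta$.
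\end{lemma}
\begin{proof}
Label each $v\in V$ by a uniform element of $C(v)$. Independently, for each $u\in U$, follow a random edge and then $k-1$ random steps to some $v'$. Choose a uniform element of $C(v')$, and carry it back along these edges to obtain the label of $u$. Where a set is empty, use any label. A random edge $uv$ followed by the path chosen for $u$ is a random walk of length $k$. Hence the expected fraction of satisfied edges is at least $L^{-2}$ times the probability in the statement.
\end{proof}

The next lemma will let us follow walks that are chosen by a matching rather than at random.

\begin{lemma}
\label{spread}
Let $s\ge1$ be an integer, let $c>0$ and let $S\subseteq V$. Put $W=Q+Q^2+\dots+Q^s$, and define $S^0=S$ and $S^{r+1}=\{v:(W\one_{S^r})(v)\ge c\}$. Then:
\begin{enumerate}
\item[(i)] $|S^0\setminus S^1|\le c|V|$;
\item[(ii)] for $r\ge0$ and $k\in[s]$, a random walk of length $k$ starts in $S^r$ and ends outside $S^{r+1}$ with probability at most $c$;
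\item[(iii)] if $r\ge1$ and $v\in S^r$, then $(Q^k\one_S)(v)\ge(c/s)^r$ for some $k\in[rs]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inner products are taken with respect to the uniform distribution on $V$.

(i) Let $X=S^0\setminus S^1$ have density $\xi$. Then $\langle\one_X,Q\one_X\rangle$ is the mean over $u\in U$ of the square of the fraction of edges at $u$ that end in $X$, so it is at least $\xi^2$. It is also at most $\langle\one_X,W\one_S\rangle\le c\xi$.

(ii) By symmetry of $Q$, the probability is $\langle\one_{V\setminus S^{r+1}},Q^k\one_{S^r}\rangle\le c$.

(iii) We have $c\one_{S^{i+1}}\le W\one_{S^i}$ pointwise for every $i$, so $(W^r\one_S)(v)\ge c^r$. The matrix $W^r$ is a sum of $s^r$ terms of the form $Q^k$ with $k\in[rs]$.
\end{proof}

Let $\mu_p$ be the distribution on subsets of $[R]$ that includes each element independently with probability $p$. We use Friedgut's theorem \cite{Fri98}, combined with the Margulis--Russo formula, in the following form (see \cite{DS05,KR08}).

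\begin{theorem}[Friedgut]
\label{friedgut}
For all $\beta,\zeta,K>0$ there is an integer $L$, independent of $R$, with the following property. Let $\mathcal F$ be an upward closed family of subsets of $[R]$, and let $p\in[\beta,1-\beta]$ satisfy $\frac{d}{dp}\mu_p(\mathcal F)\le K$. Then there are a set $C\subseteq[R]$ with $|C|\le L$ and a family $\mathcal G$ such that $\mu_p(\mathcal F\triangle\mathcal G)\le\zeta$, and whether $X\in\mathcal G$ depends only on $X\cap C$.
\end{theorem}

Let $x,y\in[m]^R$, let $t\in[m-1]$ and let $\pi$ be a permutation of $[R]$. We say that $x$ \emph{fits $(t,y)$ under} $\pi$ if
\[
y_{\pi(i)}<t\ \Longrightarrow\ x_i\le t\qquad\text{for all } i\in[R].
\]
When $\pi$ is not mentioned, it is the identity.

\begin{lemma}
\label{core}
For all $m\ge2$ and $\eps\in(0,1)$ there is an integer $L\ge1$, independent of $R$, with the following property. Let $t\in[m-1]$, and let $B\subseteq[m]^R$ have density at least $\eps$. Then there is a set $C\subseteq[R]$ with $|C|\le L$, called a \emph{core} of $(t,B)$, such that for uniform $x\in[m]^R$,
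\[
\Pr\big[x\text{ fits }(t,y)\text{ for no }y\in B\ \big|\ x_i\le t\text{ for all }i\in C\big]\le\eps .
\]
\end{lemma}
\begin{proof}
Let $\mathcal F$ consist of the sets that contain $\{i:y_i<t\}$ for some $y\in B$. Then $x$ fits $(t,y)$ for some $y\in B$ exactly when $\{i:x_i\le t\}\in\mathcal F$. The family is upward closed, so $\mu_p(\mathcal F)\ge\eps$ for all $p\ge(t-1)/m$. By the mean value theorem, $\frac{d}{dp}\mu_p(\mathcal F)\le2m$ at some $p\in[(t-\frac12)/m,\,t/m]$.

Apply Theorem \ref{friedgut} with $\beta=1/(2m)$, $\zeta=\eps^2/2$ and $K=2m$. Then $\mu_p(\mathcal G)\ge\eps/2$, and so $\mu_p(\mathcal F\mid\mathcal G)\ge1-\eps$. Hence $\mu_p(\mathcal F\mid X\cap C=C')\ge1-\eps$ for some $C'\subseteq C$. As $\mathcal F$ is upward closed, this remains true when $C'$ is enlarged to $C$ and $p$ is raised to $t/m$.
\end{proof}

\section{Reduction from Unique Games to HA}
\label{red}
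The reduction has the following parameters, which will be chosen in Sections \ref{pom} and \ref{spa}: integers $m,b\ge2$, a set $T\subseteq[m-1]$ of \emph{grades}, and positive integers $w$ and $w_t$ $(t\in T)$ with $\sum_tw_t\le w$.

Put $\eps=1/b$, take $L$ from Lemma \ref{core}, and let $f=m^Lb^2$ and $s_j=b^j$ for $0\le j\le b$. For $j=1,\dots,b$ in turn, define
\[
g_j=\sum_{1\le i<j}s_id_i,\qquad c_j=\frac{\eps^2}{g_j+1},\qquad \gamma_j=\Big(\frac{c_j}{s_{j-1}}\Big)^b,
\]
and choose $d_j$ so large that $d_j$ independent trials, each succeeding with probability at least $\gamma_j$, give fewer than $f$ successes with probability at most $\eps$. Finally put $g=\sum_{j=1}^bs_jd_j$ and $\delta=\eps/(2g^2L^2)$. None of these constants depends on $R$. We take the $R$ that the UGC provides for $\delta$, and build an HA instance $I$ from an instance $\Gamma$ with $R$ labels.

A \emph{layer} is a string $\ell=(\ell_b,\dots,\ell_1)\in[b]^b$. Layers are ordered lexicographically, with $\ell_b$ most significant. Two distinct layers are \emph{at scale} $j$ if $j$ is the largest index at which they differ. A \emph{$j$-block} is a maximal set of layers that agree at all indices greater than $j$. Thus a 0-block is a single layer, and a $j$-block consists of $b$ consecutive $(j-1)$-blocks.

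A \emph{probe system} at $v\in V$ is a tuple of $g$ walks from $v$, called \emph{probes}, with repetitions allowed. For each $j\in[b]$ and $k\in[s_j]$, it has $d_j$ positions that hold walks of length $k$ and are said to have \emph{scale} $j$. The instance has one \emph{gadget} $(\ell,v,\Omega)$ for each layer $\ell$, each $v\in V$ and each probe system $\Omega$ at $v$. The gadget contains
\begin{itemize}
\item $w$ applicants with string $x$, for each $x\in[m]^R$;
\item $w_t$ houses with grade $t$ and string $y$, for each $t\in T$ and $y\in[m]^R$.
\end{itemize}
We call $\ell$ the layer and $v$ the \emph{base} of the gadget and of its members. In a uniformly chosen gadget of a given layer, the base is uniform and the probes are independent uniform walks from it. Let $N$ be the total number of applicants. Since the number and lengths of the probes are constant, $N$ is polynomial in the size of $\Gamma$.

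Let $a$ be an applicant of $(\ell,v,\Omega)$ with string $x$, and let $h$ be a house of $(\ell',v',\Omega')$ with grade $t$ and string $y$. The pair $(a,h)$ is acceptable in two cases.
\begin{itemize}
\item It is an \emph{unacquainted pair} if the two gadgets are the same and $x$ fits $(t,y)$.
\item It is an \emph{acquainted pair} if $\ell<\ell'$, these layers are at scale $j$, and $\Omega$ has a probe $\omega$ of scale $j$ ending at $v'$ such that $x$ fits $(t,y)$ under $\pi_\omega$.
\end{itemize}
Applicants prefer earlier layers to later ones. The order within a layer plays no part in this section. The following is our version of the stability notion of \cite{AIKMP13}.

\begin{definition}
A matching $M$ in $I$ is \emph{socially stable} if there is no acquainted pair $(a,h)$ such that $h$ is unmatched, and $a$ is either unmatched or matched to a house in a later layer than $h$.
\end{definition}

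Every non-wasteful matching is socially stable.

We first consider instances of high value. Given a labelling $\lambda$, the \emph{key} of an applicant or house with base $v$ is the entry of its string at position $\lambda(v)$. A house of grade $t$ is \emph{closed} if its key is less than $t$, and \emph{open} otherwise. A gadget with base $v$ is \emph{good} if each of its probes $\omega$, ending at $v'$ say, has $\pi_\omega(\lambda(v))=\lambda(v')$.

\begin{lemma}
\label{yes}
Let $\lambda$ satisfy at least a $1-\delta$ fraction of the edges. Then at most $\eps N$ applicants lie outside good gadgets. Moreover, let $(a,h)$ be acceptable, where $h$ is closed and has grade $t$. If the pair is unacquainted, or if $a$ lies in a good gadget, then the key of $a$ is at most $t$.
\end{lemma}
\begin{proof}
The probes of a uniform gadget contain at most $2s_bg\le2g^2$ edges, each of them uniformly distributed. So one of them is unsatisfied with probability at most $2g^2\delta\le\eps$. The second claim is the definition of fitting, applied at position $\lambda(v)$, where $v$ is the base of $a$.
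\end{proof}

For the rest of this section, suppose that $\mathrm{val}(\Gamma)\le\delta$ and that $M$ is socially stable. The \emph{reach} of an applicant is 0 if he is matched inside his gadget, $j$ if his layer and that of his house are at scale $j$, and $\infty$ if he is unmatched.

Fix $j\in[b]$, and let $D$ be a $(j-1)$-block. Let $B(D,v,t)$ be the set of strings of the unmatched houses that have grade $t$, base $v$ and layer in $D$. We call $v$ \emph{rich in} $D$ if $B(D,v,t)$ has density at least $\eps$ for some $t$. Let $S_D$ be the set of vertices that are rich in some $(j-1)$-block that comes after $D$ in the same $j$-block. An applicant with base $v$ and layer in $D$ is \emph{$j$-exposed} if
\[
(Q^k\one_{S_D})(v)\ge\gamma_j\quad\text{for some }k\in[s_j].
\]

\begin{lemma}
\label{exposed}
For each $j\in[b]$, at most $4\eps N$ applicants are $j$-exposed and have reach greater than $j$.
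\end{lemma}
\begin{proof}
We bound the fraction of such applicants in each $(j-1)$-block $D$. For every $v\in S_D$, fix a later block $D'$ and a grade $t(v)$ that witness this. Put $B(v)=B(D',v,t(v))$, and let $C(v)$ be a core of $(t(v),B(v))$. For $v\notin S_D$ let $C(v)=\emptyset$. For a probe $\omega$ ending at $v'$, write $C_\omega=\pi_\omega^{-1}(C(v'))$.

Choose a gadget of $D$ uniformly, and consider two events. The first is that its applicants are $j$-exposed, but fewer than $f$ of its probes of scale $j$ end in $S_D$. Conditioning on the base, we see from the choice of $d_j$ that this has probability at most $\eps$.

The second is that $C_\omega$ meets $C_{\omega'}$ for the probes $\omega,\omega'$ in two different positions of scale $j$. For two fixed positions, the reverse of $\omega$ followed by $\omega'$ is a random walk. So by Lemma \ref{lists} this event has probability at most $g^2L^2\delta\le\eps$.

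Now take a gadget with $j$-exposed applicants for which neither event occurs. It has probes $\omega_1,\dots,\omega_f$ of scale $j$, ending at $v_1,\dots,v_f\in S_D$, whose sets $C_{\omega_i}$ are pairwise disjoint. Let $X$ be the set of strings of its applicants of reach greater than $j$. Such an applicant is unmatched, or is matched in a layer after the end of his $j$-block. By social stability he is not acquainted with any unmatched house of that $j$-block. The houses that define $B(v_i)$ lie in that $j$-block, in later layers at scale $j$ from his own. Hence no $x\in X$ fits $(t(v_i),y)$ under $\pi_{\omega_i}$, for any $i$ and any $y\in B(v_i)$.

For uniform $x\in[m]^R$, let $Z_i$ be the event that all entries of $x$ in $C_{\omega_i}$ are at most $t(v_i)$. Lemma \ref{core} gives $\Pr[X\mid Z_i]\le\eps$. The events $Z_i$ are independent, and each has probability at least $m^{-L}$. So
\[
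F=\frac1f\sum_{i=1}^f\frac{\one_{Z_i}}{\Pr[Z_i]}
\]
has mean 1 and variance at most $m^L/f=\eps^2$. It follows that
\[
\Pr[X]\le\mathbb E[\one_XF]+\mathbb E|1-F|\le2\eps .
\]
Adding the probabilities of the two events gives a fraction of at most $4\eps$.
\end{proof}

It remains to show that, for a suitable $j$, almost every unmatched house gives rise to its own applicant of this kind.

\begin{theorem}
\label{no}
If $\mathrm{val}(\Gamma)\le\delta$, then every socially stable matching $M$ in $I$ leaves at most $10\eps N$ houses unmatched.
\end{theorem}
\begin{proof}
Since $\sum_tw_t\le w$, there is an injection $\phi$ that maps each house to an applicant of the same gadget. The \emph{chain} of an unmatched house $h$ is the sequence of applicants given by $a_1=\phi(h)$ and $a_{i+1}=\phi(M(a_i))$. The partial map $a\mapsto\phi(M(a))$ is injective, and no $a_1$ is in its image. So the chains are pairwise disjoint, and each ends at an unmatched applicant. We shall count the chains.

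Choose $j\in[b]$ such that at most $N/b=\eps N$ applicants have reach exactly $j$. For each $(j-1)$-block $D$, let $S_D^0,S_D^1,\dots$ be the sets of Lemma \ref{spread} for $S=S_D$, $s=s_{j-1}$ and $c=c_j$. Call a gadget of $D$ \emph{stray} if, for some $0\le r<b$, its base is in $S_D^r$ and one of its probes of scale less than $j$ ends outside $S_D^{r+1}$. There are $g_j$ such probes, each of length at most $s_{j-1}$. By Lemma \ref{spread}(ii), the fraction of stray gadgets is at most $bg_jc_j\le\eps$.

For a given chain, let $D$ be the $(j-1)$-block and $v$ the base of its first applicant. We discard the chain in each of the following cases.
\begin{enumerate}
\item It has more than $b$ applicants.
\item It contains an applicant of reach $j$.
\item It contains an applicant of a stray gadget.
\item The vertex $v$ is not rich in $D$.
\item The vertex $v$ is rich in $D$, but $v\notin S_D$.
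\item The vertex $v$ lies in $S_D^0\setminus S_D^1$.
\end{enumerate}
Each case accounts for at most $\eps N$ chains. For cases 1--3, this is because the chains are disjoint. In case 4, the chain comes from a gadget in which less than an $\eps$ fraction of the houses are unmatched, and there are at most $N$ houses in all. In case 5, $D$ is the last of the $b$ parts of its $j$-block in which $v$ is rich, so $D$ is determined by $v$ and the $j$-block. This leaves at most $N/b$ possible first applicants. For case 6 we use Lemma \ref{spread}(i).

Consider a chain that remains, so that $v\in S_D^0\cap S_D^1$. Let $a$ be its first applicant of reach greater than $j$. There is one, because the last applicant is unmatched. All applicants before $a$ have reach less than $j$, so the chain stays in $D$ up to and including $a$.

An applicant of reach 0 is followed by one with the same base. Any other applicant before $a$ is followed by one whose base is the end of one of his probes of scale less than $j$. His gadget is not stray, so if his base is in $S_D^r$ with $r<b$, then the next base is in $S_D^{r+1}$. There are fewer than $b$ such moves. Hence the base of $a$ lies in $S_D^r$ for some $r\in[b]$, where we take $r=1$ if there is no move. By Lemma \ref{spread}(iii) and the definitions of $\gamma_j$ and $s_j$, the applicant $a$ is $j$-exposed.

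By Lemma \ref{exposed}, at most $4\eps N$ chains remain. So there are at most $10\eps N$ chains in total.
\end{proof}

\section{Approximating MIN POM}
\label{pom}
In this section we determine the approximation threshold of MIN POM. The algorithm works for arbitrary preference lists, and the lower bound needs only a master list.

\subsection{Approximation}
Consider an HA instance with $n$ houses. We introduce a variable $z_{ah}\ge0$ for each acceptable pair, and write
\[
z(h)=\sum_az_{ah},\qquad \tau_{ah}=\sum_{h':\ a\text{ prefers }h'\text{ to }h}z_{ah'} .
\]
Our linear program minimises $\sum_hz(h)$ subject to $\sum_hz_{ah}\le1$ for each applicant $a$, and
\begin{equation}
\label{lp}
z(h)+\tau_{ah}\ge1\qquad\text{for each acceptable pair }(a,h).
\end{equation}
The incidence vector of a non-wasteful matching is feasible. So the optimum is at most the size of a minimum Pareto optimal matching.

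Algorithm \ref{alg} gives each applicant $a$ a \emph{priority} $p_a$, and lets him apply only to houses with $\tau_{ah}\le p_a$. These houses form an initial segment of his list. A house changes hands only in favour of a strictly higher priority. An applicant who fails at every house of his segment is promoted by $\eta=1/(11(n+1))$, unless the segment is already his whole list.

\begin{algorithm}[ht]
\caption{approx-POM}
\label{alg}
\begin{algorithmic}[1]
\STATE compute an optimal solution $z$ of the linear program;
\STATE $M:=\emptyset$; make every applicant $a$ active, with $p_a:=0$;
\WHILE{some active applicant $a$ is unmatched}
  \STATE $H_a:=\{h\text{ on the list of }a:\tau_{ah}\le p_a\}$;
  \IF{some house in $H_a$ is unmatched or has a holder of priority less than $p_a$}
    \STATE match $a$ to the best such house, unmatching its holder if any;
  \ELSIF{$H_a$ is the whole list of $a$}
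    \STATE make $a$ inactive;
  \ELSE
    \STATE $p_a:=p_a+\eta$;
  \ENDIF
\ENDWHILE
\STATE return the matching obtained from $M$ by Proposition \ref{trade};
\end{algorithmic}
\end{algorithm}

In what follows, $M$ and $p_a$ denote the values at the end of the loop. We write $P_h$ for the priority of the holder of a matched house $h$, and put $q_a=\max(p_a-\eta,0)$.

\begin{lemma}
\label{inv}
Algorithm \ref{alg} runs in polynomial time, and $M$ is non-wasteful. Moreover:
\begin{enumerate}
\item[(i)] every matched house $h$ has $1-z(h)\le P_h\le1$;
\item[(ii)] if $(a,h)$ is acceptable and $\tau_{ah}<q_a$, then $h$ is matched and $P_h\ge q_a$;
\item[(iii)] if $q_a>0$, then $q_a<\tau_{ah}\le1$ for some house $h$ on the list of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
An applicant $a$ is promoted only if $p_a<\tau_{ah}\le1$ for some $h$. This gives (iii). Since $1/\eta$ is an integer, it also shows that priorities never exceed 1. A matched house stays matched, and the priority of its holder rises whenever it changes hands. So each house changes hands, and each applicant is promoted, at most $1/\eta$ times. This bounds the running time.

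When an applicant takes a house, all the houses that he prefers to it are matched. When he becomes inactive, all the houses on his list are matched. Hence $M$ is non-wasteful.

If $(a,h)\in M$, then $p_a\ge\tau_{ah}\ge1-z(h)$ by (\ref{lp}), which gives (i). If $q_a>0$, then $a$ was promoted from priority $q_a$. At that moment every house with $\tau_{ah}\le q_a$ had a holder of priority at least $q_a$, which gives (ii).
\end{proof}

\begin{theorem}
\label{upper}
MIN POM is approximable within a factor of $e/(e-1)$.
\end{theorem}
\begin{proof}
Let each matched applicant $a$ pay the amount
\[
z_{ah}\Big(1-\frac{1-q_a}{1-\tau_{ah}}\Big)
\]
to each house $h$ on his list with $\tau_{ah}<q_a$. By Lemma \ref{inv}(ii), only matched houses are paid.

We claim first that a matched house $h$ receives at most $z(h)-1+P_h$. This quantity is non-negative by Lemma \ref{inv}(i). For each payment to $h$ we have $0<1-\tau_{ah}\le z(h)$ and $1-q_a\ge1-P_h\ge0$. So the payment is at most $z_{ah}(1-(1-P_h)/z(h))$, and summing over $a$ proves the claim.

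We claim next that a matched applicant $a$ pays at least $p_a-1/e$. If $q_a=0$, this holds because $p_a\le\eta<1/e$. Otherwise write $q=q_a$, and let $h_1,\dots,h_k$ be the houses that he pays, in order of preference. Put $\theta_i=\tau_{ah_i}$ for $i\le k$, and $\theta_{k+1}=q$. Then $\theta_1=0$, and $z_{ah_i}\ge\theta_{i+1}-\theta_i$ for all $i\le k$, where the case $i=k$ uses Lemma \ref{inv}(iii).

Let $r_i=(1-\theta_{i+1})/(1-\theta_i)$ for $i\le k$, and $r_i=1$ for $k<i\le n$. The geometric mean $r$ of these $n$ numbers satisfies $r^n=1-q$. By the inequality of arithmetic and geometric means, $a$ pays at least
\[
\sum_{i=1}^k(\theta_{i+1}-\theta_i)\Big(1-\frac{1-q}{1-\theta_i}\Big)
=q-(1-q)\sum_{i=1}^n(1-r_i)\ \ge\ q-nr^n(1-r).
\]
The term $nr^n(1-r)$ is largest at $r=n/(n+1)$, where it equals
\[
\Big(1-\frac1{n+1}\Big)^{n+1}\le e^{-1-\frac1{2(n+1)}}\le\frac1e\Big(1-\frac1{4(n+1)}\Big)\le\frac1e-\eta .
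\]
So $a$ pays at least $q+\eta-1/e=p_a-1/e$, as claimed.

The total paid equals the total received, and $P_h=p_a$ for $(a,h)\in M$. Therefore
\[
-\frac{|M|}e\le\sum_{h\text{ matched}}(z(h)-1),
\]
and so $(1-1/e)|M|\le\sum_hz(h)$. The matching returned is Pareto optimal and has size $|M|$.
\end{proof}

\subsection{Inapproximability}
We now choose the parameters of Section \ref{red} so that the intended matching is not blocked by unacquainted pairs either.

\begin{theorem}
\label{lower}
Assuming the UGC, it is NP-hard to approximate MIN POM within any constant less than $e/(e-1)$, even if all preference lists follow one master list.
\end{theorem}
\begin{proof}
Let $\rho=\lfloor(1-1/e)m\rfloor$, $T=[\rho]$, $w=m!$ and $w_t=m!/(m-t+1)$. The number of houses is $\sigma N$, where
\[
\ln\frac{m+1}{m-\rho+1}\ \le\ \sigma=\sum_{t=1}^\rho\frac1{m-t+1}\ \le\ \ln\frac m{m-\rho}\ \le\ 1 .
\]
So $\sum_tw_t\le w$, and $\sigma\to1$ as $m\to\infty$. The master list orders the houses by layer, then by increasing grade, and then arbitrarily.

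If $\mathrm{val}(\Gamma)\le\delta$, then by Theorem \ref{no} every Pareto optimal matching has size at least $(\sigma-10\eps)N$.

Suppose that $\mathrm{val}(\Gamma)\ge1-\delta$, and take $\lambda$ as in Lemma \ref{yes}. Fix a gadget with base $v$, a grade $t$, and the entries of a string at all positions other than $\lambda(v)$. With these entries, the gadget has $w$ applicants of key $t+1$, and $(m-t+1)w_t=w$ open houses of grade $t$. Each of these applicants fits each of these houses: the condition is vacuous at position $\lambda(v)$, and the strings agree elsewhere. Match the two sets to each other. Doing this in all cases gives a matching $M_0$ of size $\rho N/m$, whose unmatched houses are exactly the closed ones. Let $M$ be a completion of $M_0$.

Consider an applicant matched in $M_0$, with key $t+1$. Any house that he prefers to his own forms an unacquainted pair with him, and has grade at most $t$. By Lemma \ref{yes} it is open, and so it is matched. Thus $M$ is non-wasteful.

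An applicant who is unmatched in $M_0$ has key 1 or key greater than $\rho+1$. In the second case, if his gadget is good, Lemma \ref{yes} shows that he has no acceptable closed house. So the completion adds at most $N/m+\eps N$ pairs. By Proposition \ref{trade}, there is a Pareto optimal matching of size at most $(1-1/e+1/m+\eps)N$.

As $m$ and $b=1/\eps$ grow, the ratio of the two bounds tends to $e/(e-1)$.
\end{proof}

The game of \cite{EFF22} assumes that the graph has a perfect matching, and the theorem holds under this promise too. Every house can be matched to an applicant of its gadget with the same string. Give each of the $(1-\sigma)N$ remaining applicants a private house at the end of the master list. The completion then grows by at most $(1-\sigma)N$. In the other direction, deleting the new houses from a non-wasteful matching leaves a socially stable matching in $I$.

\section{Hardness of MAX SPA-P}
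\label{spa}
An instance of SPA-P \cite{MO08} has students, projects and lecturers. Each project is offered by one lecturer. Each student strictly ranks a subset of the projects, and each lecturer strictly ranks the projects that she offers. A matching assigns each student to at most one project on his list, and respects given capacities on the projects and on the lecturers.

Let $p$ be an undersubscribed project, offered by lecturer $l$, on the list of a student $a$ who is unassigned or prefers $p$ to his own project. The pair $(a,p)$ \emph{blocks} the matching if one of the following holds:
\begin{enumerate}
\item[(a)] $a$ is assigned to a project of $l$, and $l$ prefers $p$ to that project;
\item[(b)] $a$ is not assigned to a project of $l$, and $l$ is undersubscribed;
\item[(c)] $a$ is not assigned to a project of $l$, and $l$ prefers $p$ to her worst non-empty project.
\end{enumerate}
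Coalitions are defined as in HA. A matching is \emph{stable} if it has no blocking pair and no coalition.

Condition (a) lets a student move between two projects of one lecturer only if both of them favour the move. We make them agree on the order of the layers and disagree within each layer. In this way the unacquainted pairs of a student assigned inside his gadget cannot block.

\begin{theorem}
\label{spap}
Assuming the UGC, it is NP-hard to approximate MAX SPA-P within any constant less than $3/2$. This holds even if there are two lecturers, all projects have capacity 1, and all students follow one master list.
\end{theorem}
\begin{proof}
Fix $t\ge2$, and build $I$ with $m=2t-1$, $T=\{t\}$ and $w=w_t=1$. It has $N$ applicants and $N$ houses. The students are the applicants together with $N$ \emph{extra} students. The projects are the houses, one \emph{extra} project for each extra student, and one \emph{fallback} project for each applicant. All projects have capacity 1.

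Lecturer $l_1$ has capacity $N$. She offers the houses, which she ranks by layer and arbitrarily within a layer, followed by the extra projects. Lecturer $l_2$ has capacity $N$ and offers the fallback projects, in any order. An extra student lists only his own extra project. An applicant lists his acceptable houses and then his fallback project. He ranks the houses by layer, and within a layer in the order \emph{opposite} to that of $l_1$. All the students' lists follow one master list, so no matching has a coalition.

Suppose that $\mathrm{val}(\Gamma)\le\delta$. Let $M$ be stable, and let $M'$ consist of its pairs that involve houses. We claim that $M'$ is socially stable in $I$. Let $(a,h)$ be an acquainted pair with $h$ empty. If $a$ has a house in a later layer than $h$, then $(a,h)$ blocks $M$ by (a). If $a$ has no house, then he is unassigned or prefers $h$ to his project, and he is not assigned to $l_1$. Fewer than $N$ houses are occupied, so $l_1$ is undersubscribed or has a non-empty extra project. Hence $(a,h)$ blocks $M$ by (b) or (c). This proves the claim.

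By Theorem \ref{no}, at most $10\eps N$ applicants have no house. Only these can be assigned to $l_2$, so $|M|\le(1+10\eps)N$.

Suppose now that $\mathrm{val}(\Gamma)\ge1-\delta$, and take $\lambda$ as in Lemma \ref{yes}. Match each applicant of key $k\le t$ to the house of his gadget that has key $k+t-1$ and agrees with his string elsewhere. These pairs are acceptable. They form a matching $M_0$ of size $tN/m$, which covers exactly the open houses. Let $M'$ be a completion of $M_0$ in $I$. By Lemma \ref{yes}, the completion matches no applicant of a good gadget, so $|M'|\le(t/m+\eps)N$.

Extend $M'$ to $M$ by giving each remaining applicant his fallback project, and by filling the $N-|M'|$ extra projects that $l_1$ ranks highest. Then $l_1$ is full, and
\[
|M|=2N-|M'|\ge(2-t/m-\eps)N .
\]
We check that $M$ is stable. An applicant matched in $M_0$ is assigned to $l_1$. The projects that he prefers to his own are houses of the same layer, and $l_1$ ranks these below his own. So none of (a)--(c) applies. No other applicant prefers an empty project to his own. An unassigned extra student does not block, because $l_1$ is full and ranks his project below all her non-empty ones.

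As $t$ and $b=1/\eps$ grow, the ratio of the two bounds tends to $3/2$.
\end{proof}

Together with the algorithms of \cite{IMY12,MMO22}, this determines the threshold of MAX SPA-P for every bound on the number of lecturers. It is 1 for a single lecturer, and $3/2$ as soon as two are allowed.

\section{Open problems}
\label{open}
Our instances have long preference lists, whereas many schemes in practice limit their length. The thresholds of MIN POM and MAX SPA-P for lists of a given length remain to be found. Theorem \ref{spap} also relies on a lecturer of large capacity, and we do not know whether $3/2$ can be beaten when lecturer capacities are bounded. Another question is whether Theorem \ref{upper} extends to preference lists with ties.

Finally, Theorem \ref{no} uses preferences only to stop an applicant from passing over a layer that holds an acceptable unmatched house. With no preferences at all, the problem becomes minimum maximal matching in bipartite graphs. There, to our knowledge, the optimality of the factor 2 has been proved only under stronger hypotheses than the UGC \cite{DMM21}, and our argument does not remove them.

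\end{document}
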